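\documentclass[a4paper,11pt,DIV=12,parskip=half-,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\hsd}{\mathscr{H}}
\newcommand{\solA}{\mathcal{A}}
\newcommand{\solC}{\mathcal{C}}
\newcommand{\solD}{\mathcal{D}}
\newcommand{\solS}{\mathcal{S}}
\newcommand{\rot}{\mathsf{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\interval{]}{[}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\normalfont(\roman*)},nosep}

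\title{A shorter construction of equivariant free boundary minimal discs and annuli in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulz found two types of nonplanar free boundary minimal discs in elongated
ellipsoids and three dihedrally symmetric free boundary minimal annuli in every
ellipsoid. We prove these three theorems, with their area and index statements,
by a single argument. It uses the equivariant min-max theorem, but none of the
theory that controls the topology or the multiplicity of min-max limits.
\end{abstract}

\section{Introduction}

A compact surface $\Sigma$ in a domain $M\subset\R^3$ with
$\partial\Sigma=\Sigma\cap\partial M$ is a \emph{free boundary minimal surface}
if it is minimal and orthogonal to $\partial M$. Gr\"uter and Jost \cite{GJ}
proved that every smooth, strictly convex body contains an embedded solution of
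disc type. In the round ball all such discs are flat, by a theorem of Nitsche
\cite{Nitsche}. This rigidity fails in sufficiently elongated ellipsoids, as
Petrides \cite{Petrides} and Haslhofer and Ketover \cite{HK} discovered.
Embedded annuli in strictly convex bodies were first obtained by Maximo, Nunes
and Smith \cite{MNS}. Recently, min-max methods with several parameters have
produced further discs \cite{SSWZ} and three annuli \cite{KS} in general convex
balls. For ellipsoids, Schulz \cite{Schulz} obtained more precise results, which
prescribe the symmetry, the position relative to the axes and the equivariant
index of the solutions. The purpose of this article is to simplify their proof.

\textbf{Notation.}
For $\alpha\in\interval{0,\infty}^3$ let $L=\diag(\alpha_1,\alpha_2,\alpha_3)$
and let $M_\alpha=L\B^3$ be the image of the closed unit ball. For
$\iota\in\{1,2,3\}$ we write $\solD_\iota=M_\alpha\cap\{x_\iota=0\}$, we denote
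by $\xi_\iota$ the part of the $x_\iota$-axis inside $M_\alpha$, and we let
$\rot_\iota$ be the half-turn about this axis. The relevant groups are
$\dih_1=\{\mathrm{id},\rot_1\}$ and
$\dih_2=\{\mathrm{id},\rot_1,\rot_2,\rot_3\}$. A surface is
\emph{$G$-equivariant} if $G$ maps it to itself. Its \emph{equivariant index} is
the largest dimension of a space of $G$-equivariant normal fields on which the
second variation of area is negative definite. Area and volume are denoted by
$\hsd^2$ and $\hsd^3$.

The following are Theorems 1.1--1.3 of \cite{Schulz}.

\begin{theorem}\label{thm:C}
If $\alpha_3\geq2\alpha_1$ and $\alpha_3\geq\alpha_2$, then there is an embedded,
$\dih_1$-equivariant free boundary minimal disc $\solC\subset M_\alpha$ such that
\begin{enumerate}
\item $\solC$ is not planar and $\hsd^2(\solC)<2\hsd^2(\solD_3)$;
\item $\solC\cap\xi_1$ is a single point, at which $\solC$ is orthogonal to $\xi_1$;
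\item the equivariant index of $\solC$ is $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:S}
If $\alpha_3\geq3\alpha_2$ and $\alpha_3>\alpha_1$, then there is an embedded,
$\dih_1$-equivariant free boundary minimal disc $\solS\subset M_\alpha$ such that
\begin{enumerate}
\item $\solS$ is not planar and $\hsd^2(\solD_3)<\hsd^2(\solS)<3\hsd^2(\solD_3)$;
\item $\xi_1\subset\solS$;
\item the equivariant index of $\solS$ is $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:A}
For every $\alpha$ and every $\iota\in\{1,2,3\}$ there is an embedded,
$\dih_2$-equivariant free boundary minimal annulus $\solA_\iota\subset M_\alpha$
such that
\begin{enumerate}
\item $\hsd^2(\solA_\iota)<2\min_\ell\hsd^2(\solD_\ell)$;
\item $\solA_\iota$ avoids $\xi_\iota$ and meets each of the other two segments orthogonally;
\item the equivariant index of $\solA_\iota$ is $1$.
\end{enumerate}
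\end{theorem}

In \cite{Schulz} the solutions are limits of equivariant min-max sequences, and
the main difficulty is to identify these limits. This is done with the lower
semicontinuity theorems of Franz and Schulz \cite[Theorems 1.8, 1.9, 4.11]{FS},
which rest on Simon's lifting lemma \cite{DP} and on a new boundary version of
it, and with Ketover's results \cite{KetoverFB} on the multiplicity along an axis
of symmetry. In addition, equivariant discs and annuli are classified by the
Riemann--Hurwitz formula, and the three annuli are told apart by an analysis of
equivariant surgeries.

We keep the general shape of Schulz's sweepouts. We also keep the min-max theorem
(Theorem~\ref{thm:minmax}), which is the only deep result that we cite. The
ingredients just listed become unnecessary if one follows the \emph{regions}
bounded by the min-max sequence. There are three steps.
\begin{itemize}[nosep]
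\item By considering parallel surfaces, we see that no solution has less area than
the smallest $\solD_\ell$. This bounds the multiplicity of the limit
(Lemma~\ref{lem:area}).
\item The regions converge to one side of the limit surface exactly when the
multiplicity is odd (Lemma~\ref{lem:parity}). The multiplicity is then one in all
cases.
\item Once the regions converge to one side, Stokes' theorem determines the
topology of the limit and the axis that it avoids (Lemma~\ref{lem:loops}).
\end{itemize}
Moreover, all five sweepouts come from one formula and need not degenerate at
their ends. Their area bounds reduce to a short computation.

Several classical ideas enter. The logarithmic profile of the sweepouts is the
idea behind the catenoid estimate of Ketover, Marques and Neves \cite{KMN}. The
parallel surface argument is that of Heintze--Karcher \cite{HeK} and
L\'evy--Gromov. The core of Lemma~\ref{lem:parity} is Allard's strong constancy
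lemma \cite{Allard}, which has been used in parametric min-max theory
\cite{Pigati,GL}; we include its proof. For varifolds with bounded first
variation the analogous parity statement is due to White \cite{White}.
Lemma~\ref{lem:loops} contains an elementary substitute for Simon's lifting
lemma. The test functions for the index are those of \cite{Franz,Schulz}.

\begin{remark}
Theorem~\ref{thm:C} is stated in \cite{Schulz} for $\alpha_3>\alpha_2$, and the
proof of Theorem~\ref{thm:A} given there treats balls and ellipsoids with a
unique longest axis. Our argument also covers two longest axes of equal length.
The remaining result \cite[Theorem 1.4]{Schulz}, on equivariantly stable discs,
follows in a few lines from the solution of a Plateau problem, and we do not
revisit it.
\end{remark}

\section{Sweepout construction}\label{sec:sweepout}

From now on we assume $\alpha_3\geq\max\{\alpha_1,\alpha_2\}$. This follows from
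the hypotheses of Theorems \ref{thm:C} and \ref{thm:S}, and in
Theorem~\ref{thm:A} it is achieved by relabelling the coordinates. We abbreviate
\[
M\coloneqq M_\alpha,\qquad
\mu\coloneqq\hsd^2(\solD_3)=\pi\alpha_1\alpha_2=\min_\ell\hsd^2(\solD_\ell).
\]
Unless stated otherwise, surfaces are smooth, compact, properly embedded in $M$
and transverse to $\partial M$. Since $M$ is a ball, a connected surface is
orientable and its complement has two components, its \emph{sides}. By a
\emph{$G$-sweepout} we mean a smooth family $\{\Sigma_t\}_{t\in[0,1]}$ of
connected, $G$-equivariant surfaces, together with a continuous choice of a side
$F_t$ of $\Sigma_t$.

\begin{lemma}[Two sheets]\label{lem:two}
There is a $\dih_1$-sweepout by discs, and for each $\iota$ there is a
$\dih_2$-sweepout by annuli which avoid $\xi_\iota$ and whose core curves wind
once around it, such that in all four cases
\begin{itemize}[nosep]
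\item $\hsd^2(\Sigma_t)<2\mu$ for all $t$, and $\hsd^2(\Sigma_t)<\mu$ for $t\in\{0,1\}$;
\item the group preserves $F_t$, and $\hsd^3(F_0)<\frac12\hsd^3(M)<\hsd^3(F_1)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Three sheets]\label{lem:three}
For every $\varepsilon>0$ there is a $\dih_1$-sweepout by discs such that
\begin{itemize}[nosep]
\item $\hsd^2(\Sigma_t)<3\mu$ for all $t$, and $\hsd^2(\Sigma_t)<\mu+\varepsilon$ for $t\in\{0,1\}$;
\item $\rot_1$ exchanges the sides of $\Sigma_t$, and $\int_{F_0}x_3<0<\int_{F_1}x_3$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemmata \ref{lem:two} and \ref{lem:three}]
Away from its two poles, we parametrise $M$ by
\[
(w,\varphi)\mapsto(\alpha_1w_1\cos\varphi,\ \alpha_2w_2\cos\varphi,\ \alpha_3\sin\varphi),
\qquad w=w_1+iw_2,\quad\abs{w}\leq1,\quad\abs{\varphi}<\tfrac\pi2.
\]
Then $\rot_1(w,\varphi)=(\bar w,-\varphi)$ and
$\rot_2(w,\varphi)=(-\bar w,-\varphi)$. Each sweepout is determined by a function
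$\psi$ on the unit disc:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
 &\solC&\solA_1&\solA_2&\solA_3&\solS\\\hline
\psi&\log\frac{2}{\abs{1-w}}
&\abs[\big]{\log\abs[\big]{\frac{i+w}{i-w}}}
&\abs[\big]{\log\abs[\big]{\frac{1+w}{1-w}}}
&\log\frac1{\abs{w}}
&\log\abs[\big]{\frac{i+w}{i-w}}
\end{array}
\]
For $s>0$ the level set $\{\psi=s\}$ is either a circle or consists of one or two
circular arcs transverse to the unit circle. Near it, $\psi$ is locally the real
part of a conformal map whose imaginary part varies by at most $2\pi$ along the
circle and by at most $\pi$ along each arc. Hence
$\int_{\{\psi=s\}}\abs{\nabla\psi}\leq2\pi$. The function
$v(T)\coloneqq\hsd^2(\{\psi\leq T\})$ is continuous, increasing and less than
$\pi$, and it tends to $\pi$ as $T\to\infty$. We have $v(0)=\frac\pi2$ in case
$\solS$ and $v(0)=0$ otherwise.

\emph{The surfaces.} For $T>0$ and $0<\delta<\frac\pi2$ let $\Lambda$ be the
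graph of
\[
\varphi=\delta\min\{1,\,2-2\psi/T\}\qquad\text{over }\{\psi\leq T\}.
\]
In the first four cases we put $\Sigma_{T,\delta}=\Lambda\cup\rot_1\Lambda$ and
choose the side between the two sheets. The sheets are mirror images of each
other, joined along $\{\psi=T,\ \varphi=0\}$. In case $\solC$, two discs are
joined along one arc and form a disc. In cases $\solA_1$ and $\solA_2$, two discs
are joined along two arcs, and in case $\solA_3$, two annuli are joined along a
circle. The result is an annulus which avoids $\xi_\iota$, and its intersection
with $\solD_\iota$ is a core curve winding once around $\xi_\iota$. The surface
and its sides have the required symmetry.

In case $\solS$ we have $\psi(\bar w)=-\psi(w)$. We put
\[
\Sigma_{T,\delta}=\Lambda\cup\{\abs{\psi}\leq T,\ \varphi=0\}\cup\rot_1\Lambda
\]
and choose the side containing the lower pole. This is a chain of three discs
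joined along two arcs, hence a disc, and $\rot_1$ exchanges its sides. Its flat
middle sheet has area $\alpha_1\alpha_2(2v(T)-\pi)<\mu$. In all cases the
surfaces have creases, which we remove at the end.

\emph{The area of one sheet.} Let $b=\alpha_3/\min\{\alpha_1,\alpha_2\}\geq1$.
The sheet $\Lambda$ is the image of $u(w)=(w\cos\varphi,\,b\sin\varphi)$ under
$\diag(\alpha_1,\alpha_2,\alpha_3/b)$, a map which multiplies areas by at most
$\alpha_1\alpha_2$. On $\{\psi\leq T/2\}$ the Jacobian of $u$ equals
$\cos^2\delta$. On $\{T/2<\psi<T\}$ it is at most
\[
\tfrac12\abs{\nabla u}^2
\leq\cos^2\varphi+\abs{\nabla\varphi}\sin\varphi+\tfrac12b^2\abs{\nabla\varphi}^2
\leq1+b^2\abs{\nabla\varphi}^2,
\]
and the coarea formula gives
$\int\abs{\nabla\varphi}^2\leq(2\delta/T)^2\cdot\frac T2\cdot2\pi$. Therefore
\begin{equation}\label{eqn:sheet}
\frac{\hsd^2(\Lambda)}{\alpha_1\alpha_2}\leq
g(T,\delta)\coloneqq v(T)-v(T/2)\sin^2\delta+\frac{4\pi b^2\delta^2}{T}.
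\end{equation}

\emph{The choice of parameters.} First take $T_1$ large and $\delta_1$ close to
$\frac\pi2$. Then $g(T_1,\delta_1)$ is as small as we wish, and
$\sin\delta\geq2\delta/\pi$ shows that $g(T_1,\delta)\leq v(T_1)<\pi$ for all
$\delta$. Next take $T_0$ small, and finally take $\delta_0$ small depending on
$T_0$ and $T_1$. Then $g(T,\delta_0)<\pi$ for $T\in[T_0,T_1]$, and
$g(T_0,\delta_0)$ is as close to $v(0)$ as we wish. Thus $(T_0,\delta_0)$ and
$(T_1,\delta_1)$ are joined by a smooth path in the open set $\{g<\pi\}$. We let
$\Sigma_t$ be the surfaces $\Sigma_{T,\delta}$ along this path.

By \eqref{eqn:sheet} their areas are less than $2\mu$, or less than $3\mu$ in
case $\solS$. At both ends of the path the area is arbitrarily small, or less
than $\mu+\varepsilon$ in case $\solS$. The surface $\Sigma_0$ lies in
$\{\abs{\varphi}\leq\delta_0\}$. Over the set $\{\abs{\psi}\leq T_1/2\}$, which
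is almost the whole disc, $\Sigma_1$ consists of the sheets
$\varphi=\pm\delta_1$, together with $\varphi=0$ in case $\solS$. Up to
arbitrarily small volume, $F_0$ and $F_1$ are therefore $\emptyset$ and $M$ in
the first four cases, and the lower and the upper half of $M$ in case $\solS$.

\emph{Smoothing.} Near the creases the map $(w,\varphi)\mapsto(\psi(w),\varphi)$
is a submersion, as is its restriction to $\partial M$, and $\Sigma_t$ is the
preimage of a planar polygonal line. We round the corners of this line by
convolving its arclength parametrisation with an even mollifier of width $\eta$.
The parameters $(T,\delta)$ range over a compact set. Hence for small $\eta$ we
obtain a smooth family of surfaces with the same topology and symmetry, and areas
and volumes change by $O(\eta)$ uniformly in $t$. All the strict inequalities
persist.
\end{proof}

\section{Width estimate}\label{sec:width}

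The \emph{width} of a $G$-sweepout is
\[
W\coloneqq\inf_{f}\max_{t\in[0,1]}\hsd^2\bigl(f_t(\Sigma_t)\bigr),
\]
where $f$ ranges over the smooth families of diffeomorphisms $f_t$ of $M$ that
commute with $G$ and satisfy $f_0=f_1=\mathrm{id}$. We write $P(F)$ for the
perimeter of $F$ in the interior of $M$ and refer to \cite{Maggi} for the basic
properties of sets of finite perimeter. The relative isoperimetric inequality
\cite{BS} states in particular that a subset of $\B^3$ with half its volume has
relative perimeter at least $\pi$. It transfers to $M$ as follows
(cf.~\cite{Ros}).

\begin{lemma}\label{lem:iso}
If $F\subset M$ has half the volume of $M$, then $P(F)\geq\mu$. If equality holds
and $\alpha_3>\max\{\alpha_1,\alpha_2\}$, then the normal of $F$ is vertical
almost everywhere on its reduced boundary in the interior of $M$.
\end{lemma}

\begin{proof}
Let $n$ be the unit normal of $L^{-1}F$ along its reduced boundary $S$ in the
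open unit ball. Both claims follow from
\[
P(F)=\int_S\abs[\big]{(\alpha_2\alpha_3n_1,\ \alpha_1\alpha_3n_2,\ \alpha_1\alpha_2n_3)}\,d\hsd^2
\geq\alpha_1\alpha_2\hsd^2(S)\geq\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:area}
Every connected, embedded free boundary minimal surface $\Gamma\subset M$
satisfies $\hsd^2(\Gamma)\geq\mu$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a side of $\Gamma$ with at least half the volume of $M$, let $N$
be the unit normal pointing into $\Omega$, and let $\pm\kappa$ be the principal
curvatures. Let $x\in\Omega\setminus\partial M$ have distance $t>0$ from
$\Gamma$, and let $y\in\Gamma$ be a nearest point. If $y$ were on
$\partial\Gamma$, then the outer conormal $\nu$ of $\Gamma$ at $y$ would be the
outer normal of $M$. Convexity would give $\langle x-y,\nu\rangle<0$, so moving
$y$ into $\Gamma$ would bring it closer to $x$. Hence $y$ is an interior point,
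$x=y+tN(y)$ and $t\abs{\kappa(y)}\leq1$.

At such points $y$ the Jacobian $1-t^2\kappa^2$ of $y\mapsto y+tN(y)$ lies in
$[0,1]$. So every level set of $\operatorname{dist}(\cdot,\Gamma)$ in
$\Omega\setminus\partial M$ has area at most $\hsd^2(\Gamma)$. The sets
$\{x\in\Omega\mid\operatorname{dist}(x,\Gamma)>t\}$, for $t\geq0$, thus have
perimeter at most $\hsd^2(\Gamma)$, and their volume decreases continuously to
zero. Lemma~\ref{lem:iso} applies to one of them.
\end{proof}

\begin{lemma}[Width estimate]\label{lem:width}
The sweepouts of Lemma~\ref{lem:two} satisfy $\mu\leq W<2\mu$. If
$\alpha_3>\max\{\alpha_1,\alpha_2\}$ and $\varepsilon$ is sufficiently small,
then the sweepout of Lemma~\ref{lem:three} satisfies $\mu+\varepsilon\leq W<3\mu$.
In each case $W>\max\{\hsd^2(\Sigma_0),\hsd^2(\Sigma_1)\}$.
\end{lemma}

\begin{proof}
The upper bounds hold by construction. In the situation of Lemma~\ref{lem:two},
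for every $f$ one of the sets $f_t(F_t)$ has half the volume of $M$. Hence
$W\geq\mu$ by Lemma~\ref{lem:iso}.

In the situation of Lemma~\ref{lem:three}, for every $f$ one of the sets
$F=f_t(F_t)$ satisfies
\begin{equation}\label{eqn:balanced}
\rot_1F=M\setminus F\ \text{ up to a null set},\qquad\int_Fx_3=0.
\end{equation}
As in \cite{CFS}, we conclude by compactness. The conditions \eqref{eqn:balanced}
are closed under $L^1$ convergence, so some set $F$ minimises $P$ subject to
them. It has half the volume of $M$, so $P(F)\geq\mu$. Suppose that $P(F)=\mu$.
By Lemma~\ref{lem:iso} the characteristic function of $F$ then depends only on
$x_3$. The first condition in \eqref{eqn:balanced} forces it to jump across
$\solD_3$. This jump accounts for all of $P(F)$, so $F$ is the upper or the lower
half of $M$, contrary to the second condition. Thus $P(F)>\mu$, and any
$\varepsilon\leq P(F)-\mu$ will do.
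\end{proof}

\section{Geometric and topological control}\label{sec:control}

We use the following theorem of the Simon--Smith min-max theory \cite{CD}, in the
equivariant free boundary form due to Ketover \cite{KetoverEq,KetoverFB} and
Franz \cite{Franz}.

\begin{theorem}[Equivariant min-max]\label{thm:minmax}
Let $G\in\{\dih_1,\dih_2\}$ and let $\{\Sigma_t\}$ be a $G$-sweepout with
$W>\max\{\hsd^2(\Sigma_0),\hsd^2(\Sigma_1)\}$. Then there are parameters $t_j$
and diffeomorphisms $f^j$ of $M$ commuting with $G$ such that the surfaces
$\Sigma^j=f^j(\Sigma_{t_j})$ have the following properties.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item They converge as varifolds to $m\Gamma$, where $m$ is a positive integer
and $\Gamma$ is a connected, embedded, $G$-equivariant free boundary minimal
surface with equivariant index at most $1$. Moreover, $W=m\hsd^2(\Gamma)$.
\item Every point of $M$ is the centre of arbitrarily small open spherical shells
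in whose $G$-orbit $U$ the sequence is almost minimising. In particular, there
are $\varepsilon_j\to0$ such that no $G$-equivariant isotopy supported in $U$
lowers the area of $\Sigma^j$ by $\varepsilon_j$ or more without ever raising it
above its initial value.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 1.10]{Franz}, restated in \cite[Theorem 1.4]{FS}, with
the genus bound omitted. The limit is connected because any two free boundary
minimal surfaces in $M$ intersect \cite[Lemma 2.4]{FL}. Part (b) is the property
by which the sequence is selected in the proof of (a); see \cite[\S\,5]{Franz}
and \cite[\S\,13.2]{FranzThesis}.

By Lemma~\ref{lem:width} the theorem applies to each of our five sweepouts, under
the hypotheses of the corresponding theorem. Fix one of them and set
$F^j=f^j(F_{t_j})$. The perimeters of these sets are bounded, so after passing to
a subsequence they converge in $L^1$ to a set $F$. By (a),
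\begin{equation}\label{eqn:away}
\hsd^2(\Sigma^j\setminus V)\to0\quad\text{for every neighbourhood $V$ of $\Gamma$.}
\end{equation}
Hence $F$ has no perimeter away from $\Gamma$. Up to a null set, it is
$\emptyset$, $M$, or a side of $\Gamma$.

\begin{lemma}[Parity]\label{lem:parity}
The set $F$ is a side of $\Gamma$ if and only if $m$ is odd.
\end{lemma}

\begin{proof}
\emph{Step 1: the first variation is small.} By (b) there is an open ball $B$ in
the interior of $M$, centred on $\Gamma$ and with pairwise disjoint images under
$G$, in whose orbit the sequence is almost minimising. Let
$X\in C_c^\infty(B,\R^3)$ satisfy $\abs{\nabla X}\leq1$, and extend it
equivariantly. The maps $x\mapsto x+tX(x)$ with $\abs{t}\leq\frac12$ form an
equivariant isotopy. The area $a(t)$ of the image of $\Sigma^j$ satisfies
$\abs{a'(0)}\leq C/2$ and $\abs{a''}\leq C$, with $C$ independent of $j$ and $X$.
Replacing $X$ by $-X$ if necessary, we may assume $a'(0)\leq0$. Then $a$ is
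nonincreasing on $[0,\abs{a'(0)}/C]$ and drops there by at least $a'(0)^2/(2C)$.
Thus $a'(0)^2\leq2C\varepsilon_j$. Consequently, uniformly in
$X\in C_c^\infty(B,\R^3)$,
\begin{equation}\label{eqn:PS}
\abs[\Big]{\int_{\Sigma^j}\dv_{\Sigma^j}X}\leq o(1)\norm{\nabla X}_\infty.
\end{equation}

\emph{Step 2: counting sheets.} On a compact subset of $B$ choose coordinates
$(y,s)\in\overline K\times[-1,1]$, with $K\subset\R^2$ an open disc, such that
$\Gamma=\{s=0\}$ and the area element of $\Gamma$ is $dy$. (An area element
$\gamma\,dy$ is normalised by replacing $y_1$ with $\int\gamma\,dy_1$.) Fix
$\zeta\in C_c^\infty(\interval{-1,1})$ with $\zeta=1$ on $[-\frac12,\frac12]$ and
define
\[
k_j(y)\coloneqq\sum_{s\,:\,(y,s)\in\Sigma^j}\zeta(s).
\]
Let $J(x,\Pi)$ be the Jacobian of the map $y$ along a plane $\Pi$ at the point
$x$. By the area formula, $k_j\in L^1(K)$ and
$\int_Kk_jh\,dy=\int_{\Sigma^j}\zeta Jh$ for every $h\in C_c(K)$. So (a) implies
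that $k_j\to m$ as distributions.

Given $Y\in C_c^\infty(K,\R^2)$, put $X=\zeta(s)\sum_aY^a(y)\partial_{y_a}$. The
expression $\dv_\Pi X-\zeta J\dv Y$ is linear in $(Y,\nabla Y)$. Its coefficients
are continuous functions of $(x,\Pi)$ that vanish when $x\in\Gamma$ and
$\Pi=T_x\Gamma$. By (a), the integrals of their absolute values over $\Sigma^j$
tend to zero. Together with \eqref{eqn:PS}, this gives $\eta_j\to0$ such that
\begin{equation}\label{eqn:k}
\abs[\Big]{\int_Kk_j\dv Y\,dy}\leq\eta_j\norm{\nabla Y}_\infty
\qquad\text{for all }Y\in C_c^\infty(K,\R^2).
\end{equation}

\emph{Step 3: $k_j\to m$ in measure} (cf.~\cite{Allard}). By \eqref{eqn:k} and
the Hahn--Banach theorem, there are signed measures $\lambda_j^{ab}$ on $K$ of
mass $O(\eta_j)$ with
$\int k_j\dv Y=\sum_{a,b}\int\partial_aY^b\,d\lambda_j^{ab}$. Taking gradients
for $Y$ shows that $\Delta k_j=\sum_{a,b}\partial_a\partial_b\lambda_j^{ab}$ in
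$K$. The distributions
\[
p_j\coloneqq\sum_{a,b}\partial_a\partial_b
\bigl(\tfrac1{2\pi}\log\abs{\cdot}*\lambda_j^{ab}\bigr)
\]
tend to zero, and $k_j-p_j$ is harmonic in $K$. Hence $k_j-p_j\to m$ locally
uniformly, and $p_j$ is a locally integrable function on $K$. The operators
$\partial_a\partial_b\Delta^{-1}$ are of weak type $(1,1)$
\cite[Chapters II--III]{Stein}. Applying this to mollifications of
$\lambda_j^{ab}$ and passing to the limit, we see that
$\{y\in K\mid\abs{p_j(y)}>\tau\}$ has measure at most $C\eta_j/\tau$ for every
$\tau>0$. The claim follows.

\emph{Step 4: conclusion.} By Sard's theorem and \eqref{eqn:away}, for all
$y\in K$ outside a set of measure $o(1)$ the segment $\{y\}\times[-1,1]$ meets
$\Sigma^j$ transversally and only where $\abs{s}<\frac12$. For such $y$ the number
$k_j(y)$ counts the intersection points. It is odd if and only if $F^j$ contains
exactly one of the two end pieces $\{y\}\times\{\pm s\geq\frac12\}$. Since
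$F^j\to F$ in $L^1$, outside another set of measure $o(1)$ each end piece lies in
$F^j$ if and only if it lies in $F$. For large $j$, Step 3 provides such a point
$y$ with $k_j(y)=m$.
\end{proof}

\begin{corollary}\label{cor:one}
In all five cases $m=1$ and $F$ is a side of $\Gamma$. In cases $\solC$ and
$\solA_\iota$ the group preserves the sides of $\Gamma$. In case $\solS$ the
rotation $\rot_1$ exchanges them.
\end{corollary}

\begin{proof}
The set $F$ inherits the symmetry of the sets $F^j$, and $m\mu\leq W$ by
Lemma~\ref{lem:area}. In cases $\solC$ and $\solA_\iota$ we have $W<2\mu$. Hence
$m=1$, and $F$ is a side by Lemma~\ref{lem:parity}. In case $\solS$ the relation
$\rot_1F=M\setminus F$ shows that $F$ is a side. Hence $m$ is odd, and $W<3\mu$
gives $m=1$.
\end{proof}

\begin{lemma}[Topology]\label{lem:loops}
Let $c$ be a smooth, simple closed curve in the interior of $\Gamma$. In case
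$\solA_\iota$ assume that $c$ avoids $\xi_\iota$ and has even winding number
around it. Then $c$ is null-homologous in $\Gamma$.
\end{lemma}

\begin{proof}
Since $H_1(\Gamma;\Z)$ is free, it suffices to show that $\int_c\omega=0$ for
every closed $1$-form $\omega$ on $\Gamma$. Using a tubular neighbourhood and a
cutoff, we extend $\omega$ to a smooth form on $M$ that is closed in a
neighbourhood $V$ of $\Gamma$. Choose a thin solid torus around $c$ in
$V\setminus\partial M$, disjoint from $\xi_\iota$ in case $\solA_\iota$, with
coordinates $(\theta,r,s)\in S^1\times[-1,1]^2$ in which $\Gamma=\{s=0\}$ and
$F=\{s>0\}$.

By \eqref{eqn:away}, the two circles $S^1\times\{(r,\pm s)\}$ avoid $\Sigma^j$
for all $(r,s)\in[-1,1]\times[\frac12,1]$ outside a set of measure $o(1)$. Since
$F^j\to F$, outside another such set they lie on opposite sides of $\Sigma^j$.
For large $j$, Sard's theorem lets us pick such a pair $(r,s)$ for which the band
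$S^1\times\{r\}\times[-s,s]$ is transverse to $\Sigma^j$. The intersection of the
band with $\Sigma^j$ is a union of circles which separates the two boundary
curves. One of these circles, $c^j$, is therefore homologous to $\pm c$ in the
solid torus.

The curve $c^j$ bounds a disc $E^j\subset\Sigma^j$. This is clear if $\Sigma^j$
is a disc. In case $\solA_\iota$ the diffeomorphism $f^j$ preserves the fixed set
$\xi_\iota$ of $\rot_\iota$. So the core curve of the annulus $\Sigma^j$ has
winding number $\pm1$, whereas that of $c^j$ is even. By Stokes' theorem and
\eqref{eqn:away},
\[
\abs[\Big]{\int_c\omega}=\abs[\Big]{\int_{c^j}\omega}=\abs[\Big]{\int_{E^j}d\omega}
\leq\norm{d\omega}_\infty\,\hsd^2(\Sigma^j\setminus V)\to0.\qedhere
\]
\end{proof}

Before proving the theorems we record three elementary facts. Let $N$ be the unit
normal of $\Gamma$ that points into $F$, and let $\nu=L^{-2}x/\abs{L^{-2}x}$ be
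the outer unit normal of $\partial M$.

\emph{Planar solutions.} If $\Gamma$ is planar, then $\langle L^{-2}N,x\rangle=0$
along the ellipse $\partial\Gamma$. Thus the plane of $\Gamma$ is
$(L^{-2}N)^\perp$. It contains the origin, and $N$ is an eigenvector of $L$.

\emph{Second variation.} With $A$ the second fundamental form of $\Gamma$, the
second variation of area in the direction $uN$ is
\[
Q(u)=\int_\Gamma\bigl(\abs{\nabla u}^2-\abs{A}^2u^2\bigr)
-\int_{\partial\Gamma}\frac{\langle L^{-2}N,N\rangle}{\abs{L^{-2}x}}\,u^2.
\]
In cases $\solC$ and $\solA_\iota$ the field $N$ is equivariant by
Corollary~\ref{cor:one}, and $Q(1)<0$. By (a), the equivariant index is then
exactly $1$.

\emph{Intersections with the axes.} In the same cases let $\rot_\ell\in G$. At a
point of $\Gamma\cap\xi_\ell$ the vector $N$ is fixed by $\rot_\ell$, so $\Gamma$
is orthogonal to $\xi_\ell$ there. This point cannot be an endpoint of
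$\xi_\ell$, because $N\perp\nu$ on $\partial\Gamma$. Hence $G$ acts freely on
$\partial\Gamma$ and preserves the orientation of $\Gamma$. The fixed points of
$\rot_\ell$ on $\Gamma$ are isolated and have index $1$, so the Lefschetz formula
reads
\begin{equation}\label{eqn:lefschetz}
\#(\Gamma\cap\xi_\ell)=1-\operatorname{tr}\bigl(\rot_\ell\mid H_1(\Gamma;\R)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\solC=\Gamma$. By Lemma~\ref{lem:loops} we have $H_1(\Gamma;\Z)=0$. Since
$\R^3$ contains no closed minimal surface, $\Gamma$ is a disc. Statement (ii)
follows from \eqref{eqn:lefschetz}, and (iii) was shown above. The area of
$\Gamma$ is $W<2\mu$. If $\Gamma$ were planar, then (ii) would force
$\Gamma=\solD_1$. This is impossible, since
$\hsd^2(\solD_1)=\pi\alpha_2\alpha_3\geq2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $\solS=\Gamma$, which is again a disc by Lemma~\ref{lem:loops}. Since
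$\rot_1$ exchanges the sides of $\Gamma$, its fixed points lie on $\Gamma$. This
proves (ii). The area $W$ of $\Gamma$ lies strictly between $\mu$ and $3\mu$. If
$\Gamma$ were planar, then $N$ would be an eigenvector of $L$ orthogonal to
$\xi_1$. As $\alpha_2\neq\alpha_3$, this would leave only $\solD_3$, of area
$\mu$, and $\solD_2$, of area $\pi\alpha_1\alpha_3\geq3\mu$. This proves (i).

The rotation $\rot_1$ reverses both $N$ and $x_3$, so the field $x_3N$ is
equivariant. The function $x_3$ is harmonic on $\Gamma$, and $\alpha_3^{-2}$ is
the least eigenvalue of $L^{-2}$. Therefore
\[
\int_\Gamma\abs{\nabla x_3}^2=\int_{\partial\Gamma}x_3\nu_3
=\int_{\partial\Gamma}\frac{\alpha_3^{-2}x_3^2}{\abs{L^{-2}x}}
\leq\int_{\partial\Gamma}\frac{\langle L^{-2}N,N\rangle}{\abs{L^{-2}x}}\,x_3^2 .
\]
Hence $Q(x_3)\leq-\int_\Gamma\abs{A}^2x_3^2$, which is negative because $\Gamma$
is not planar. Together with (a), this proves (iii).
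\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\solA_\iota=\Gamma$. Its area is $W<2\mu$, and (iii) was shown above. A
finite group that acts freely on a circle is cyclic. Hence $\dih_2$ cannot
preserve a component of $\partial\Gamma$. In particular, $\Gamma$ is not a disc.

The set $\Gamma^*=\Gamma\setminus\xi_\iota$ is obtained from $\Gamma$ by removing
finitely many interior points. Consider the linear maps
\[
\lambda\colon H_1(\Gamma^*;\Z_2)\to\Z_2,\qquad
q\colon H_1(\Gamma^*;\Z_2)\to H_1(\Gamma;\Z_2)
\]
given by the winding number around $\xi_\iota$ and by the inclusion. The map $q$
is onto, and it is nonzero since $\Gamma$ is not a disc. Every class in
$H_1(\Gamma^*;\Z_2)$ is represented by a simple closed curve: resolve the
crossings of a representative and join its components by bands. Thus
Lemma~\ref{lem:loops} gives $\ker\lambda\subset\ker q$. It follows that
$\ker\lambda=\ker q$ and $H_1(\Gamma;\Z_2)\cong\Z_2$. Being orientable, $\Gamma$
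is an annulus. It avoids $\xi_\iota$, since a small loop around an intersection
point would belong to $\ker q$ but not to $\ker\lambda$.

Finally, $\dih_2$ does not preserve the two boundary circles individually, so
exactly two of the three rotations exchange them. These two rotations act as $-1$
on $H_1(\Gamma;\R)$. By \eqref{eqn:lefschetz}, $\Gamma$ meets each of their axes
in two points, and it does so orthogonally. They are necessarily the two axes
other than $\xi_\iota$. This proves (ii), which also shows that
$\solA_1,\solA_2,\solA_3$ are distinct.
\end{proof}

\end{document}
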